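# Gauge-invariant galactic rotation curves in Weyl geometric gravity: exact oscillating halos and the SPARC fits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weyl geometric gravity has been fitted to the SPARC rotation curves with a static metric containing a linear and a quadratic term. The linear term is a Weyl gauge effect and exerts no force on conformally coupled matter. We show that the theory nevertheless contains such curves as gauge-invariant effects. For every mass $m$ of the Weyl vector we construct exact, regular, time-periodic solutions in a ball. They have stable quasi-circular orbits, and their rotation curves have a plateau when the vector oscillates at frequencies above $m$. For a light vector we determine all the weak-field curves of this family. They include the pseudo-isothermal halo, and they include a published SPARC fit if and only if its dynamical halo density is non-negative. The threshold $m$ is sharp: with no symmetry assumption and no boundary conditions, the velocity produced by lower frequencies grows at least linearly with radius, up to an explicit small error.

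## 1. Introduction

The microwave background indicates that baryons make up about one sixth of the matter in the Universe [1]. On galactic scales the remainder is inferred mainly from rotation curves, and no particle responsible for it has been detected. This motivates gravitational explanations such as MOND [2] and conformal gravity [3].

Another candidate is built on Weyl's geometry [4]. Ghilencea showed that the action quadratic in the Weyl scalar reduces to Einstein gravity with a cosmological constant and a massive vector [5,6]. An exact static solution of this Weyl geometric gravity was found in [7] and applied to galaxies in [8]. Crăciun and Harko [9] fitted it to 171 galaxies of the SPARC database [10], obtaining a reduced $\chi^2<3$ for 139 of them. These fits are still cited in support of the theory [11].

Hobson and Lasenby [12,13] showed, however, that no conformal rescaling of the Schwarzschild–de Sitter metric gives flat rotation curves, because particle masses rescale as well. The solution of [7–9] is such a rescaling, and Quiros noted that its scalar field is a free gauge function [14]. The objection concerns only a pure-gauge Weyl vector. It leaves open which curves the full theory produces, and whether the fitted ones are among them.

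Several earlier ideas bear on this question. Schunck [15] obtained flat curves from a standing wave of a massless complex scalar, and Meierovich [16] from a static vector with a different kinetic term. The Weyl boson has been proposed as particle dark matter [17]. Oscillating real vector configurations have been computed numerically [18,19], and Page [20] discussed exactly periodic scalar configurations of infinite mass.

Our aim is to answer the question in gauge-invariant terms. We prove that exact oscillating halos exist (Theorem 1) and compute their orbits (Theorem 2). We then characterize their rotation curves and decide which fits of [9] they reproduce (Theorem 3). Finally we show that the oscillation is necessary (Theorem 4). No new numerical fitting is performed.

Section 2 recalls the theory and its observables. Section 3 constructs the solutions, Section 4 connects them with the SPARC fits, and Section 5 discusses the scope of the results.

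## 2. Weyl geometric gravity and its observables

This Section collects known material, in the conventions of [8], with signature $(+,-,-,-)$ and $c=1$.

### 2.1. Weyl geometry

The Weyl connection satisfies $\tilde\nabla_\lambda g_{\mu\nu}=-\alpha\omega_\lambda g_{\mu\nu}$. Its scalar curvature is
$$\tilde R=R-3\alpha\nabla_\mu\omega^\mu-\tfrac32\alpha^2\omega_\mu\omega^\mu ,$$
and the field strength is $F=d\omega$. Gauge transformations act by $g\to\Sigma^2g$ and $\omega\to\omega-(2/\alpha)\,d\ln\Sigma$.

### 2.2. Action and motion of matter

The Lagrangian $\tilde R^2/(24\xi^2)-F_{\mu\nu}F^{\mu\nu}/4$ is equivalent to
$$-\frac{\Phi\tilde R}{12\xi^2}-\frac{\Phi^2}{24\xi^2}-\frac14F_{\mu\nu}F^{\mu\nu},$$
with an auxiliary field transforming as $\Phi\to\Sigma^{-2}\Phi$. We take $\Phi>0$, for which gravity is attractive. For a constant $\Phi_0>0$, the fields
$$\hat g=(\Phi/\Phi_0)\,g,\qquad A=\omega-\alpha^{-1}d\ln\Phi$$
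are gauge invariant. Up to a divergence, the Lagrangian density is [5]
$$\sqrt{-\hat g}\left[-\frac{\hat R+2\Lambda}{16\pi G}-\frac14F_{\mu\nu}F^{\mu\nu}+\frac{m^2}{2}A_\mu A^\mu\right],\tag{1}$$
where $16\pi G=12\xi^2/\Phi_0$, $\Lambda=\Phi_0/4$ and $m^2=(\alpha/\xi)^2\Lambda$. The field equations are therefore Einstein's equations together with
$$\hat\nabla^\mu F_{\mu\nu}+m^2A_\nu=0.\tag{2}$$

We assume that matter is coupled in a Weyl-invariant way and does not source $A$, as holds for Standard Model fermions in the absence of kinetic mixing [6]. Particles then follow geodesics of $\hat g$, and clocks measure its proper time [13].

### 2.3. The static solution

With $x=r/C_2$, the solution used in [9] can be written as
$$e^\nu=e^{-\lambda}=(1+x)^2-\frac{r_g}{r}(1+x)^3+\frac{C_1}{12}x^2,\qquad \Phi\propto(1+x)^{-2},\qquad A=0 .$$
To leading order, the geodesics of $g$ give the fitted formula
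$$v_{tg}^2=\frac{r_g}{2r}+\gamma r-\kappa r^2,\qquad \gamma=\frac1{C_2},\quad\kappa=-\frac{C_1}{12C_2^2}.\tag{3}$$
In the coordinate $\hat r=r/(1+x)$, the invariant metric $g/(1+x)^2$ is Schwarzschild–(anti) de Sitter, with $e^{\hat\nu}=1-r_g/\hat r-\kappa\hat r^2$. The term $\gamma r$ has disappeared, in agreement with [13]. Any observable halo thus requires $A\neq0$. From now on we use the invariant fields and drop the hats.

## 3. Exact time-periodic solutions and their tangential velocities

In this Section the Weyl vector has temporal and radial components, both depending on time. We solve the nonlinear field equations and then find the orbits.

### 3.1. Exact solutions of the field equations

Let
$$ds^2=e^{\nu}dt^2-e^{\lambda}dr^2-r^2(d\theta^2+\sin^2\theta\,d\varphi^2),\qquad h=e^{-\lambda},\quad\psi=e^{(\nu-\lambda)/2},$$
$$A=\frac{\varepsilon}{m\sqrt{4\pi G}}\left(\psi y\,dt+\frac{\dot z}{\psi}\,dr\right).$$
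Here $\varepsilon$ is a constant amplitude, and dots and primes denote $\partial_t$ and $\partial_r$. Consider the equations
$$(r^2z)'=r^2y,\qquad(\psi y)'=\partial_t(\dot z/\psi)+m^2\psi z/h.\tag{4}$$
The second says that $e^{-(\nu+\lambda)/2}F_{tr}=-\varepsilon mz/\sqrt{4\pi G}$. With this value, the $r$ component of (2) holds identically, and the $t$ component is the first equation in (4).

The energy density and radial pressure are
$$8\pi G\rho=\varepsilon^2(W+m^2z^2),\qquad 8\pi Gp_r=\varepsilon^2(W-m^2z^2),\qquad W=h\left(y^2+\dot z^2/\psi^2\right).$$
The $tt$ and $rr$ Einstein equations read
$$[r(1-h)]'=r^2(\Lambda+8\pi G\rho),\qquad rh\nu'=1-h-\Lambda r^2+8\pi Gr^2p_r.\tag{5}$$
Given the first, the second is equivalent to
$$h\psi'/\psi=(1-h)/r-\Lambda r-\varepsilon^2m^2rz^2.\tag{6}$$

We integrate outwards from the centre, where we prescribe $z=0$, $h=\psi=1$, and
$$y(t,0)=f(t)=\sum_{n=1}^Nf_n\cos(n\Omega t+\theta_n).\tag{7}$$
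The period is $T=2\pi/\Omega$.

**Theorem 1.** *Fix $R>0$, $m_0\ge0$ and $f$. For $(\varepsilon^2,\Lambda,m^2)$ near $(0,0,m_0^2)$, Eqs. (4)–(7) have a $T$-periodic solution that is analytic for $r<2R$ and depends analytically on the three parameters. For $m,\Lambda>0$ it is an exact solution of Weyl geometric gravity with a regular centre.*

*Proof.* We use a Banach algebra of the kind employed in majorant proofs of the Cauchy–Kovalevskaya theorem [21]. Let $\mathcal A$ consist of the power series $g$ in $r$, with smooth $T$-periodic coefficients, for which
$$\|g\|=\sum_{j,k\ge0}\frac{(2R)^j(4R)^k}{(j+k)!}\,\sup_t\left|\partial_r^j\partial_t^kg(t,0)\right|<\infty .$$
Leibniz's rule and $\binom{j}{j_1}\binom{k}{k_1}\le\binom{j+k}{j_1+k_1}$ give $\|g_1g_2\|\le\|g_1\|\|g_2\|$. Elements of $\mathcal A$ are analytic for $|r|<2R$, and trigonometric polynomials in $t$ belong to $\mathcal A$.

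Define
$$Ig=\int_0^rg\,ds,\qquad Hg=r^{-2}\int_0^rs^2g\,ds .$$
The operator $I$ raises the index $j$ by one. The operator $H$ does the same, with an extra factor $(j+1)/(j+3)\le1$. Comparing weights gives
$$\|I\|,\|H\|\le2R,\qquad\|\partial_tI\|\le\tfrac12,\qquad\|\partial_t^2HI\|\le\tfrac14,\qquad\|(HI)^n\|\le\frac{(2R)^{2n}}{(2n)!}.\tag{8}$$

Take as unknowns three elements $w,u,q\in\mathcal A$ that are odd in $r$, and put
$$y=f+Iw,\qquad z=Hy=\tfrac13rf+HIw,\qquad h=1-ru,\qquad\psi=1+Iq .$$
The central conditions and the first equation in (4) then hold. The other equations become
$$\begin{aligned}u&=H\left[\Lambda+\varepsilon^2(W+m^2z^2)\right],\\ q&=(\psi/h)\left(u-\Lambda r-\varepsilon^2m^2rz^2\right),\\ \psi w+qy&=\ddot z/\psi-\dot\psi\dot z/\psi^2+m^2\psi z/h .\end{aligned}\tag{9}$$
By (8), $\dot z$, $\ddot z$ and $\dot\psi$ are continuous affine functions of the unknowns, with values in $\mathcal A$. For small $u$ and $q$, both $h$ and $\psi$ are invertible in $\mathcal A$. Hence (9) is an analytic equation in a Banach space, and it respects parity.

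At $\varepsilon=\Lambda=0$, the system is solved by $u=q=0$ together with
$$(1-\mathcal K)w=\tfrac13r(\ddot f+m^2f),\qquad\mathcal K=\partial_t^2HI+m^2HI .$$
The two terms of $\mathcal K$ commute. By (8) their spectral radii are at most $1/4$ and $0$, so $1-\mathcal K$ is invertible. The derivative of (9) with respect to $(u,q,w)$ at this solution is triangular, with diagonal $(1,1,1-\mathcal K)$. The analytic implicit function theorem now gives the solution.

The functions $y,h,\psi$ are even in $r$, $z$ is odd, and $h=1+O(r^2)$. Thus $g_{\mu\nu}$ and $A$ are analytic at the centre in Cartesian coordinates.

It remains to check the other Einstein equations. Their residual $\mathcal D^\mu{}_\nu$ is divergence-free because (2) holds, and $\mathcal D^t{}_t=\mathcal D^r{}_r=0$. The $t$ component of the divergence gives $\partial_r(\sqrt{-g}\,\mathcal D^r{}_t)=0$, so $\mathcal D^r{}_t=0$ by regularity. The $r$ component then gives $\mathcal D^\theta{}_\theta=0$. ∎

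### 3.2. Rotational velocities in the oscillating geometry

Write $\langle\cdot\rangle$ for the time average. In this subsection and the next, $y$ and $z$ denote the solution at $\varepsilon=\Lambda=0$, which obeys $z'=y-2z/r$ and $y'=\ddot z+m^2z$. From (5),
$$r\nu'=-\frac23\Lambda r^2+\varepsilon^2\left[\frac1r\int_0^rs^2(y^2+\dot z^2+m^2z^2)\,ds+r^2(y^2+\dot z^2-m^2z^2)\right]+O\!\left((\varepsilon^2+\Lambda)^2\right).$$
The equations for $y$ and $z$, with $\langle y\ddot z\rangle=-\langle\dot y\dot z\rangle$, give
$$\left(r^3\langle y^2+\dot z^2-m^2z^2\rangle\right)'=r^2\langle3y^2-\dot z^2+m^2z^2\rangle .$$
Therefore
$$\frac{\langle r\nu'\rangle}{2}=\varepsilon^2V(r)-\frac{\Lambda r^2}{3}+O\!\left((\varepsilon^2+\Lambda)^2\right),\qquad V(r)=\frac1r\int_0^rs^2\langle2y^2+m^2z^2\rangle\,ds.\tag{10}$$
For $f\ne0$, the function $rV$ is positive for $r>0$ and non-decreasing.

The metric is not static, so we must show that (10) describes actual orbits. We do this by first-order averaging [22].

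**Theorem 2.** *Let $f\neq0$, $0<r_1<R$ and $\Lambda=\varepsilon^2\bar\Lambda$, with $0\le4\bar\Lambda r^2<3V(r)$ on $[r_1,R]$. For small $\varepsilon$ and each $r_0\in[r_1,R]$, there is a timelike geodesic with $T$-periodic radius $r_0+O(\varepsilon)$. It is linearly stable to radial perturbations, and its tangential velocity satisfies*
$$v_{tg}^2=\varepsilon^2V(r_0)-\tfrac13\Lambda r_0^2+O(\varepsilon^3).\tag{11}$$
*The errors are locally uniform in $r_0$, $m$ and $\bar\Lambda$.*

*Proof.* Equatorial geodesics with angular momentum $J$ per unit mass have the Hamiltonian $e^{\nu/2}\sqrt{1+hp^2+J^2/r^2}$. Put $p=\varepsilon P$, $J=\varepsilon j$ and $e^{\nu/2}=1+\varepsilon^2\phi(t,r)+O(\varepsilon^4)$. Then
$$\dot r=\varepsilon P+O(\varepsilon^3),\qquad\dot P=\varepsilon\left(j^2/r^3-\phi'\right)+O(\varepsilon^3).$$
Let $\mathcal V=V-\bar\Lambda r^2/3$. By (10), the map over one period is
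$$(r,P)\mapsto(r,P)+\varepsilon T\left(P,\ j^2/r^3-\mathcal V/r\right)+O(\varepsilon^2).$$
Choose $j^2=r_0^2\mathcal V(r_0)>0$. The vector field in parentheses vanishes at $(r_0,0)$, where its Jacobian determinant is
$$\varkappa^2=\frac{(r^2\mathcal V)'}{r^3}\ge\frac{V-4\bar\Lambda r^2/3}{r^2}>0 .$$
The implicit function theorem gives a fixed point within $O(\varepsilon)$ of $(r_0,0)$.

The period map preserves area, so its derivative $M$ at the fixed point satisfies
$$2-\operatorname{tr}M=\det(M-1)=\varepsilon^2T^2\varkappa^2+O(\varepsilon^3).$$
Hence $|\operatorname{tr}M|<2$, which is linear stability. An observer at fixed $r$ measures $v_{tg}=(J/r)(1+hp^2+J^2/r^2)^{-1/2}$, and (11) follows. ∎

### 3.3. The tangential velocity in closed form

Let $k_n^2=n^2\Omega^2-m^2$. In terms of spherical Bessel functions,
$$y=\sum_nf_nj_0(k_nr)\cos(n\Omega t+\theta_n),\qquad z=\sum_n\frac{f_n}{k_n}j_1(k_nr)\cos(n\Omega t+\theta_n).$$
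Cross terms average to zero in (10), and integration gives
$$V(r)=\sum_n\frac{f_n^2}{2k_n^2}\left[K_0(k_nr)+\frac{m^2}{2k_n^2}K_1(k_nr)\right],\tag{12}$$
$$K_0(x)=1-\frac{\sin2x}{2x},\qquad K_1(x)=1+\frac{\sin2x}{2x}-\frac{2\sin^2x}{x^2}.$$
Terms with $k_n^2\le0$ are defined by analytic continuation. For one mode and $m=0$, this is Schunck's curve [15].

If $\Omega>m$, then
$$V(r)=\sum_n\frac{f_n^2(2k_n^2+m^2)}{4k_n^4}+O(1/r).$$
Since $R$ is arbitrary, for every $m$ there are exact solutions whose plateau covers any prescribed ratio of radii, provided $\varepsilon$ and $\bar\Lambda$ are small enough.

## 4. Matching the Weyl geometric rotation curves with the SPARC fits

We now determine which curves a light Weyl vector produces, compare them with the published fits, and show that slow fields cannot replace it.

### 4.1. The class of attainable curves

As $m\to0$, the curves (12) become the sums $\sum_nc_nK_0(n\Omega r)$ with $c_n\ge0$. Let $\mathcal C_R$ be the closure of these sums in the uniform norm on $[0,R]$, with $\Omega$ and $N$ arbitrary.

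**Theorem 3.**

*(a) $\mathcal C_R$ consists exactly of the functions*
$$V(r)=\beta r^2+\int_{(0,\infty)}K_0(kr)\,d\mu(k),\qquad\beta\ge0,\quad\mu\ge0,\quad\int\min(1,k^2)\,d\mu<\infty.\tag{13}$$

*(b) Let $0\ne V_*\in\mathcal C_R$, $0<r_1<R$ and $\tau>0$. There are $f$ and $\varepsilon_0>0$ with the following property. If $\varepsilon$, $mR$ and $\Lambda R^2/\varepsilon^2$ all lie in $(0,\varepsilon_0)$, the exact solution has stable orbits as in Theorem 2, and $|v_{tg}^2/\varepsilon^2-V_*|<\tau$ on $[r_1,R]$.*

*(c) $\mathcal C_R$ contains the pseudo-isothermal curve $1-(a/r)\arctan(r/a)$ for every $a>0$.*

*(d) For $\gamma>0$, the curve $\gamma r-\kappa r^2$ belongs to $\mathcal C_R$ if and only if $3\kappa R\le2\gamma$.*

*Proof.* (a) Put $\Gamma(k,r)=(1+k^{-2})K_0(kr)$ and $\Gamma(0,r)=2r^2/3$. This function is bounded and continuous on $[0,\infty)\times[0,R]$. Equation (13) says that $V=\int\Gamma\,d\varrho$ for a finite positive measure $\varrho$ on $[0,\infty)$. Cutting off the tail of $\varrho$, and rounding $k$ to a positive multiple of a small $\Omega$, approximates $V$ uniformly by finite sums.

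Conversely, suppose $V_i=\int\Gamma\,d\varrho_i$ converges uniformly to $V$. Since $\inf_k\Gamma(k,R)>0$, the masses of the $\varrho_i$ are bounded. Since $K_0(x)\ge1/2$ for $x\ge1$, we have $\varrho_i([1/r,\infty))\le2V_i(r)$. The limit $V$ is continuous and vanishes at $0$, so the $\varrho_i$ are tight. Any weak limit point represents $V$.

(b) Choose a nonzero finite sum within $\tau/2$ of $V_*$, and set $f_n=n\Omega\sqrt{2c_n}$. The sum is positive on $[r_1,R]$, and (10) is continuous in $m^2$. Theorems 1 and 2 with $m_0=0$ give the claim.

(c) Take $d\mu=2a\,e^{-2ak}dk$ and use $\int_0^\infty e^{-2ak}\sin(2kr)\,dk/k=\arctan(r/a)$.

(d) We have
$$\left(rK_0(kr)\right)'=2\sin^2kr.\tag{14}$$
Hence $rV$ is non-decreasing for every $V\in\mathcal C_R$, which forces $3\kappa R\le2\gamma$.

For the converse, first let $\kappa>0$ and put $\ell=2\gamma/(3\kappa)\ge R$. On $[0,\ell]$ we have the Fourier series
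$$\sum_{n\ge1}\frac{2\sin^2(n\pi r/\ell)}{n^2}=\frac{\pi^2}{\ell}\,r\left(1-\frac r\ell\right).$$
Integrating it with (14) gives
$$\gamma r-\kappa r^2=\frac{2\gamma\ell}{\pi^2}\sum_{n\ge1}\frac{K_0(n\pi r/\ell)}{n^2},\qquad0\le r\le\ell,\tag{15}$$
which has the form (13). If $\kappa\le0$, apply (15) with $\kappa'=2\gamma/(3R)$ and add $(\kappa'-\kappa)r^2$. ∎

The functions (13) are known in metric geometry as the squares of the screw functions of von Neumann and Schoenberg in three dimensions [23].

The class is wide but testable. The function $K_0$ increases up to its global maximum $1.217\ldots$, and afterwards never falls below $0.871$. Thus, for every curve in $\mathcal C_R$,
$$v_{tg}(r_2)\ge0.84\,v_{tg}(r_1)\qquad(r_2\ge r_1).$$

### 4.2. The published fits

As in [9], we add the baryonic and halo contributions to $v^2$, which is the leading-order superposition rule. The term $r_g/2r$ in (3) is an ordinary central mass and is counted with the baryons.

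The dynamical density of the remaining halo is
$$\frac{(\gamma r^2-\kappa r^3)'}{4\pi Gr^2}=\frac{2\gamma-3\kappa r}{4\pi Gr}.$$
Theorem 3(d) therefore says that **a fit of [9] is realized, in the weak-field and light-vector limit, exactly when its dynamical halo density is non-negative over the fitted range.**

All 75 fits tabulated in [9] have $\gamma>0$. The 17 with $C_1>0$ are realized on any range. The others are realized up to the radius $\ell$. Beyond it, the series (15) continues the curve to a plateau $v_\infty^2=\gamma\ell/3$, whereas formula (3) would eventually give $v_{tg}^2<0$. In terms of the fitted constants,
$$\ell=\frac{8C_2}{|C_1|},\qquad v_\infty=c\,\sqrt{\frac{8}{3|C_1|}}.\tag{16}$$

The corresponding Weyl field is explicit. In (7) take $\Omega=\pi/\ell$, $f_n=\sqrt{12}/\ell$ and arbitrary phases, with $\varepsilon=v_\infty/c$. Keeping $N$ harmonics changes the leading-order $v_{tg}^2$ by less than $v_\infty^2/N$. Table 1 lists examples.

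| Galaxy | $C_1/10^7$ | $C_2$ ($10^7$ kpc) | $\chi^2$ in [9] | $\ell$ (kpc) | $v_\infty$ (km/s) |
|---|---|---|---|---|---|
| NGC3741 | −8.625 | 17.50 | 0.366 | 16.2 | 53 |
| DDO161 | −6.256 | 22.17 | 0.572 | 28.4 | 62 |
| NGC0300 | −3.349 | 6.578 | 0.644 | 15.7 | 85 |
| NGC7331 | −0.650 | 4.716 | 0.845 | 58.0 | 192 |
| NGC4157 | −0.589 | 8.651 | 0.265 | 117 | 202 |

*Table 1. Equation (16) evaluated on published best-fit values [9]. In these five fits $r_g$ is negligible.*

One value of $m$ serves all galaxies, provided $m\ell\ll1$. For $\ell\sim100$ kpc and the observed $\Lambda$, this means $m\ll6\times10^{-29}$ eV, or $\alpha/\xi\ll3\times10^4$. Comparable couplings $\alpha\sim\xi$ are thus allowed. The coefficient $\kappa$ now describes the state of the field, so no galaxy needs its own cosmological constant, which was a second objection in [13].

By Theorem 3(c), the theory also contains the two-parameter pseudo-isothermal halos. These have been fitted to all 175 SPARC galaxies and generally perform better than the NFW profile [24]. With the same treatment of the baryons, the smallest residual sum over $\mathcal C_R$ is no larger than that of any pseudo-isothermal fit, or of any admissible fit of [9].

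### 4.3. Why the Weyl vector has to oscillate

The authors of [9] suggested that more general solutions might improve the agreement with the data. We now exclude all stationary ones in a weak field. Unlike no-hair arguments [25], the proof needs no condition at infinity.

Let the metric and $A=(A_0,\mathbf A)$ be smooth and periodic in $t$ on $\mathbb R\times B_R$, where $B_R$ is a coordinate ball. Stationary fields are included. The metric may have any sources, such as a rotating disk. Put
$$\mathbf E=\partial_t\mathbf A-\nabla A_0,\qquad\mathbf B=\nabla\times\mathbf A,\qquad U(A)=(\mathbf E,\mathbf B,mA_0,m\mathbf A).$$
Equation (2) is equivalent to
$$\Big\langle\int_{B_R}U(\eta)\cdot(S+Q)\,U(A)\,d^3x\Big\rangle=0\tag{17}$$
for all periodic one-forms $\eta$ of compact spatial support. Here $S=\mathrm{diag}(1,-1,1,-1)$ in block form. The matrix $Q$ depends algebraically on the metric and vanishes for the Minkowski metric. Let $\delta=\sup\|Q\|$. For a Newtonian potential $\phi_N$, $\delta\simeq4\max|\phi_N|$.

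Fix $0\le\zeta<1$, and let the subscript $<$ select the frequencies $|\varpi|\le\zeta m$. Define
$$v_<^2(r)=\frac Gr\Big\langle\int_{B_r}\left(\mathbf E_<^2+\mathbf B_<^2+2m^2A_{0<}^2\right)d^3x\Big\rangle,\qquad\mathcal E=\frac12\Big\langle\int_{B_R}|U|^2d^3x\Big\rangle .$$
To leading order, $\mathbf E^2+\mathbf B^2+2m^2A_0^2$ is the active density $\rho+p_1+p_2+p_3$, and $\mathcal E$ is the field energy. By Gauss's law, $v_<^2/r$ is then the mean inward acceleration that the slow modes produce on the sphere of radius $r$.

**Theorem 4.** *For every $m>0$ and $0<r\le R$,*
$$v_<(r)\le\frac rR\,v_<(R)+4\delta\,\frac{1+\zeta}{1-\zeta}\sqrt{\frac{G\mathcal E}{r}}.\tag{18}$$

*Proof.* We compare with a flat-space solution, following Campanato's method for elliptic systems [26]. Fix a frequency $|\varpi|\le\zeta m$ and replace $\partial_t$ by $-i\varpi$. Set
$$b(A,\eta)=\int_{B_R}\overline{U(\eta)}\cdot S\,U(A)\,d^3x .$$
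Let $X$ be the completion of $C_c^\infty(B_R;\mathbb C^4)$ in the norm
$$\|\eta\|_X^2=\int\left(|\nabla\eta_0|^2+|\nabla\times\boldsymbol\eta|^2+m^2|\eta_0|^2+m^2|\boldsymbol\eta|^2\right)d^3x .$$
Then $\|U(\eta)\|_{L^2}\le(1+\zeta)\|\eta\|_X$. The map $\eta\mapsto\check\eta=(\eta_0,-\boldsymbol\eta)$ is an isometry of $X$. The mixed terms in $b(\eta,\check\eta)$ are imaginary, so
$$\operatorname{Re}b(\eta,\check\eta)=\|\eta\|_X^2-\varpi^2\int|\boldsymbol\eta|^2d^3x\ge(1-\zeta^2)\|\eta\|_X^2 .$$

By (17), the Fourier coefficient $A_\varpi$ satisfies $b(A_\varpi,\eta)=-\int\overline{U(\eta)}\cdot(QU)_\varpi\,d^3x$. The Lax–Milgram theorem gives a solution $A^{(1)}_\varpi\in X$ of the same equation, with
$$\|U(A^{(1)}_\varpi)\|_{L^2}\le\frac{1+\zeta}{1-\zeta}\,\|(QU)_\varpi\|_{L^2}.\tag{19}$$

The difference $A^{(0)}_\varpi=A_\varpi-A^{(1)}_\varpi$ solves the flat Proca equation, and hence obeys the Lorenz condition. Every component $\chi$ of $U(A^{(0)}_\varpi)$ therefore satisfies $\Delta\chi=(m^2-\varpi^2)\chi$. It follows that
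$$\Delta|\chi|^2=2|\nabla\chi|^2+2(m^2-\varpi^2)|\chi|^2\ge0 .$$
The mean of $|\chi|^2$ over $B_r$ is thus non-decreasing in $r$.

Let $\Pi U=(\mathbf E/\sqrt2,\mathbf B/\sqrt2,mA_0)$, and let $\|\cdot\|_r$ be the time-averaged $L^2(B_r)$ norm. Sum over the slow frequencies, using Parseval's identity and (19). Applying the triangle inequality twice gives
$$\|\Pi U_<\|_r\le(r/R)^{3/2}\|\Pi U_<\|_R+2\delta\,\frac{1+\zeta}{1-\zeta}\,\|U\|_R .$$
Since $v_<^2=2G\|\Pi U_<\|_r^2/r$ and $\|U\|_R^2=2\mathcal E$, this is (18). ∎

For a stationary field we may take $\zeta=0$. If $\delta$ and $G\mathcal E/R$ are at most $10^{-5}$, the error term at $r=R/2$ is below $0.1$ km/s. The halo velocity must then double, to this accuracy, between $R/2$ and $R$.

A flat curve violates this condition. So does the halo term of (3), for which $v^2(R/2)-v^2(R)/4=\gamma R/4>0$. On the other hand, Section 3.3 gives a plateau for every frequency above $m$. The threshold is therefore sharp.

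## 5. Discussions and final remarks

The static metric behind the SPARC fits of [9] produces no observable halo, and no stationary weak-field solution can replace it. With an oscillating Weyl vector, the same action produces the fitted curves wherever their dynamical density is non-negative. The new solutions have a regular centre, stable orbits, a plateau and a common cosmological constant. They also give a much larger class of curves, described completely by (13).

These results have three limits.

First, Theorems 1–3 are weak-field statements. They show that (12) is the first term of a convergent expansion of an exact solution. We have not computed $\varepsilon_0$, so we do not give a certified error at the amplitude of a particular galaxy. The exact solutions contain no baryons, which enter Section 4.2 only at leading order.

Second, we have not refitted the data, or counted the galaxies whose last measured radius lies below $\ell$. The full class $\mathcal C_R$ also has more freedom than (3), which a statistical comparison would have to penalize.

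Third, the halos with a plateau are standing waves and are not gravitationally bound. They are constructed in a finite ball and need incoming waves at its boundary. For a light vector these waves travel at nearly the speed of light, which is a serious obstacle to embedding the halos in a cosmological model. We make no claim about their formation or about the stability of the field itself. Bound halos have frequencies very close to $m$, where the error in (18) ceases to be small, and there the Weyl vector behaves as ordinary vector dark matter [19].

In either case, the additional attraction is produced by the energy and stresses of the oscillating Weyl vector. Further tests of the theory on galactic scales should therefore use time-dependent solutions.
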